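\documentclass[11pt]{amsart}

\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pl}{\mathsf{pl}}
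\newcommand{\tail}{\mathsf{tail}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Foulkes' conjecture near the diagonal]{Plethysm and Foulkes' conjecture near the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foulkes conjectured that $\langle h_a[h_b],s_\lambda\rangle\leq\langle h_b[h_a],s_\lambda\rangle$ whenever $a\leq b$. For every $\eps>0$ and all large $b\geq(1+\eps)a$, we prove this inequality for every partition $\lambda$ with at least $b^{1.9}$ cells outside its two longest rows. The number of rows is not restricted. In particular, for large $a$ and $(1+\eps)a\leq b\leq a^{1.1}$, Hermite reciprocity extends as an inequality to the invariants of forms in any number of variables. The proof combines Galois theory with point configurations over finite fields, and it gives a uniform lower bound for the coefficients of all plethysms $s_\rho[h_m]$.
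\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Plethysm grew out of the invariant theory of the nineteenth century. The symmetric function $h_n[h_m]$ is the character of the $\GL(U)$-module $\Sym^n(\Sym^mU)$, and its Schur expansion counts the covariants of degree $n$ of a form of degree $m$. Understanding this expansion is Problem~9 on Stanley's list~\cite{Stanley}. Orellana, Saliola, Schilling and Zabrocki~\cite[Section~5]{OSSZ} showed that, more generally, the numbers
\[
    \pl_\lambda(\rho,m)=\langle s_\rho[h_m],s_\lambda\rangle
\]
are branching multiplicities from the algebra of uniform block permutations to the symmetric group. We abbreviate $\pl_\lambda((n),m)$ to $\pl_\lambda(n,m)$.

Hermite~\cite{Hermite} proved that $\pl_\lambda(a,b)=\pl_\lambda(b,a)$ if $\lambda$ has at most two rows. In 1950, Foulkes~\cite{Foulkes} conjectured that for every $\lambda$,
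\begin{equation}\label{eq:foulkes}
    \pl_\lambda(a,b)\leq\pl_\lambda(b,a)\qquad\text{whenever } a\leq b.
\end{equation}
This is known for $a\leq 6$~\cite{Thrall,DS,McKay,CIM,OpenAI6} and for $a+b\leq19$~\cite{EPW}. Brion~\cite{Brion} proved it when $b$ is sufficiently large in terms of $a$, and the explicit bound $b\geq a(a-1)$ was recently obtained in~\cite{OpenAIquad}. When $a$ and $b$ are large and of comparable size, the results in the literature that we know of concern special families of partitions, such as those with $|\lambda|-\lambda_1\leq a$~\cite{Manivel,BP}.

This paper treats that remaining range. Put $\tail(\lambda)=\lambda_3+\lambda_4+\cdots$, which measures the distance of $\lambda$ from the partitions covered by Hermite reciprocity. Our main result, Theorem~\ref{thm:foulkes}, says that for every $\eps>0$ and all sufficiently large $b\geq(1+\eps)a$,
\[
    \tail(\lambda)\geq b^{1.9}\qquad\Longrightarrow\qquad
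    \pl_\lambda(b,a)\geq b^{(b-a)/2}\,\pl_\lambda(a,b).
\]
Thus, if the ratio $b/a$ tends to a constant greater than $1$, a counterexample to~\eqref{eq:foulkes} must have all but a vanishing fraction of its cells in two rows. Nothing is assumed about the number of rows, the gaps between them, or their parity. Rectangles are included, and they give an inequality between the numbers of invariants of forms in any number of variables (Corollary~\ref{cor:invariants}).

The main step is a lower bound for all of the coefficients $\pl_\lambda(\rho,m)$. Let $V_n^\lambda$ be the irreducible $\GL_n$-module of highest weight $\lambda$, and let $f^\rho$ be the number of standard tableaux of shape $\rho\vdash n$. Suppose that $n$ is large, that $\lambda\vdash nm$ has at most $(1-\eps)n$ rows and that $\tail(\lambda)\geq n^{1.9}$. Theorem~\ref{thm:lower} states that
\[
    \pl_\lambda(\rho,m)\geq\frac{f^\rho\,(\dim V_n^\lambda)^{1-o(1)}}{(2nm)^n},
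\]
uniformly in $m$, $\rho$ and $\lambda$. In particular, every such $\lambda$ occurs in $s_\rho[h_m]$ for every $\rho$.

We do not prove the whole conjecture. Our argument says nothing about~\eqref{eq:foulkes} when $0<\tail(\lambda)<b^{1.9}$, or when $b/a$ tends to $1$ quickly. The threshold beyond which it applies is effective but very large.

Let us relate our method to earlier work. The results of~\cite{McKay,CIM,Brion,OpenAIquad} come from the rank of one particular linear map, the Foulkes--Howe map, which fails to be injective for $a=b=5$ and for $a=b=6$~\cite{MN,CIM}. We do not use this map, and we estimate the two sides of~\eqref{eq:foulkes} separately. The positivity of $\pl_\lambda(n,m)$ for even $m$ and even $\lambda$ with at most $n$ rows was conjectured by Weintraub~\cite{Weintraub} and proved in~\cite{BCI,MM}. Positivity for many partitions with a long first row was proved in~\cite{BIP}. Asymptotic formulas with $n$ fixed appear in~\cite{KM,Kuppel}. Our starting point is the classical principle that the graded pieces of a domain with a faithful action of a finite group are asymptotically regular representations; see Howe~\cite{Howe} and Symonds~\cite{Symonds}. What is new is an effective form of it for the growing group $\SG_n$ acting on the flag algebra. We find a basis of the relevant Galois extension, which has degree $n!$, using only a vanishing fraction of the columns of $\lambda$.

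The plan of the paper is as follows. Section~\ref{sec:weights} realizes plethysm coefficients in weight spaces and collects some estimates for dimensions. In Section~\ref{sec:separating}, we introduce separating partitions and construct them, first from short columns and then from long ones. Section~\ref{sec:main} contains the lower bound and its application to Foulkes' conjecture.

\section{Plethysm and weight spaces}
\label{sec:weights}

We fix notation in Section~\ref{sec:partitions} and recall a model for the representations of $\GL_n$ in Section~\ref{sec:minors}. The estimates needed later are in Section~\ref{sec:dimensions}. General references are~\cite{Fulton,Macdonald}.

\subsection{Partitions}
\label{sec:partitions}
We write $\ell(\lambda)$ for the number of rows of a partition $\lambda$ and $\lambda'_j$ for the length of its $j$-th column. Partitions are added row by row, so the columns of $\kappa+\mu$ are those of $\kappa$ together with those of $\mu$. A vector in $\ZZ_{\geq0}^n$ is \defn{balanced} if any two of its entries differ by at most $1$. Elements of $[n]=\{1,\ldots,n\}$ are called \defn{letters}. Logarithms are natural.

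From Section~\ref{sec:long} on, a number $\eps>0$ is fixed. Implied constants, and the meaning of ``large'', depend only on $\eps$.

\subsection{Products of minors}
\label{sec:minors}
Let $X$ be an $n\times n$ matrix of indeterminates. For a sequence $S$ of $h$ distinct letters, let $\Delta(S)$ be the minor of $X$ in the first $h$ rows and the columns $S$. We call $h$ its \defn{length}. A set of letters is read in increasing order. For $\ell(\lambda)\leq n$, the span
\[
    V_n^\lambda=\operatorname{span}\big\{\Delta(S_1)\cdots\Delta(S_{\lambda_1}) : |S_j|=\lambda'_j\big\}\subseteq\CC[X]
\]
is the irreducible $\GL_n$-module of highest weight $\lambda$~\cite[Chapter~8]{Fulton}. Clearly $V_n^\kappa\, V_n^\mu\subseteq V_n^{\kappa+\mu}$. The \defn{weight} of a product of minors is the vector $\beta$ in which $\beta_i$ is the number of sequences $S_j$ containing $i$. The weight space is denoted by $V_n^\lambda[\beta]$. An element is \defn{integral} if it is an integer combination of products of minors, and it can then be evaluated at a matrix over any field.

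Kostka numbers decrease as the weight increases in dominance order. Hence, if $\beta$ is balanced and $|\beta|=|\lambda|$, then
\begin{equation}\label{eq:balanced}
    \dim V_n^\lambda[\beta]\geq\dim V_n^\lambda\Big/\binom{|\lambda|+n-1}{n-1}.
\end{equation}

For a matrix $x$ and $\sigma\in\SG_n$, let $x^\sigma$ be the matrix whose $i$-th column is the $\sigma(i)$-th column of $x$. The rule $(\sigma g)(x)=g(x^\sigma)$ defines an action of $\SG_n$ by ring automorphisms, with $\sigma\Delta(S)=\Delta(\sigma(S))$. The polynomials of degree $m$ in each column of $X$ form a copy of $(\Sym^m\CC^n)^{\otimes n}$. The Cauchy decomposition and Schur--Weyl duality therefore give Gay's formula~\cite{Gay}:
\begin{equation}\label{eq:gay}
    \pl_\lambda(\rho,m)=\dim\big(V_n^\lambda[m^n]\otimes S^\rho\big)^{\SG_n}
    \qquad(\rho\vdash n,\ \ell(\lambda)\leq n).
\end{equation}
Here $m^n=(m,\ldots,m)$ and $S^\rho$ is the Specht module. If $\ell(\lambda)>n$, then $\pl_\lambda(\rho,m)=0$.

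\subsection{Dimensions}
\label{sec:dimensions}
We will use the Weyl dimension formula
\begin{equation}\label{eq:weyl}
    \dim V_n^\lambda=\prod_{1\leq i<j\leq n}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big).
\end{equation}
The growth of this number with $n$ is governed by the \defn{entropy}
\[
    \ent_n(\lambda)=\sum_{i\geq1}\log(1+\lambda_i/n).
\]

\begin{lemma}\label{lem:dim}
Let $n\geq3$ and $\ell(\lambda)\leq a\leq n$.
\begin{enumerate}[label=(\alph*)]
\item $\log\dim V_n^\lambda\geq\log\dim V_a^\lambda+(n-a)\,\ent_n(\lambda)$.
\item $\log\dim V_n^\lambda\leq 3n\log n\cdot\ent_n(\lambda)$.
\item Let $\lambda=\kappa+\mu$ and $r\geq1$. If $\kappa_i-\kappa_j\leq(\lambda_i-\lambda_j)/r$ for all $i<j$, then $\dim V_n^\mu\geq(\dim V_n^\lambda)^{1-1/r}$. If only $\kappa_i-\kappa_j\leq(\lambda_i-\lambda_j)/r+1$ for all $i<j$, then the same bound holds with the right side divided by $n!$.
\end{enumerate}
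\end{lemma}

\begin{proof}
(a) For $a<t\leq n$, Equation~\eqref{eq:weyl} gives
\[
    \frac{\dim V_t^\lambda}{\dim V_{t-1}^\lambda}=\prod_{i<t}\Big(1+\frac{\lambda_i}{t-i}\Big)\geq e^{\ent_n(\lambda)}.
\]

(b) Since $V_n^\lambda$ embeds in $\bigotimes_i\Sym^{\lambda_i}\CC^n$, it is enough to treat one row of length $y$. If $y\leq n$, the dimension is at most $n^y$, and $y\leq2n\log(1+y/n)$. If $y\geq n$, the dimension is at most $(e(1+y/n))^n\leq(1+y/n)^{3n}$.

(c) Apply $1+(1-1/r)y\geq(1+y)^{1-1/r}$ to each factor of~\eqref{eq:weyl}. For the second claim, use in addition
\[
    \Big(1+\frac{\mu_i-\mu_j}{j-i}\Big)\Big(1+\frac1{j-i}\Big)\geq1+\frac{\mu_i-\mu_j+1}{j-i}
    \qquad\text{and}\qquad\prod_{i<j}\Big(1+\frac1{j-i}\Big)=n!.\qedhere
\]
\end{proof}

\section{Separating partitions}
\label{sec:separating}

Separating partitions are defined in Section~\ref{sec:definition}, where we show that they bound plethysm coefficients from both sides. Section~\ref{sec:criterion} reduces their construction to a problem about one matrix over a field of positive characteristic. We solve this problem for short columns in Section~\ref{sec:short} and for long columns in Section~\ref{sec:long}.

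\subsection{Definition and consequences}
\label{sec:definition}

\begin{definition}
A partition $\kappa$ with $\ell(\kappa)\leq n$ is \defn{$n$-separating} if there are a balanced weight $\beta$ and elements $g_\tau\in V_n^\kappa[\beta]$, indexed by $\tau\in\SG_n$, such that
\[
    \det\big(\sigma g_\tau\big)_{\sigma,\tau\in\SG_n}\neq0\qquad\text{in }\CC[X].
\]
\end{definition}

\begin{example}
Let $n=3$, $P=\Delta(1)\Delta(2,3)$ and $Q=\Delta(2)\Delta(1,3)$. These two elements span a copy of $S^{(2,1)}$, and the six conjugates of $P/Q$ are distinct. The six elements $P^iQ^{5-i}$ of weight $(5,5,5)$ give a Vandermonde determinant, so $(10,5)$ is $3$-separating. The same recipe for general $n$ would need more than $n!$ columns, which is far more than we can afford.
\end{example}

\begin{prop}\label{prop:bounds}
Let $\kappa$ be $n$-separating, and let $\lambda\vdash nm$ have at most $n$ rows.
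\begin{enumerate}[label=(\alph*)]
\item If $\lambda=\kappa+\mu$ for a partition $\mu$, then for every $\rho\vdash n$,
\[
    \pl_\lambda(\rho,m)\geq\frac{f^\rho\,\dim V_n^\mu}{(2nm)^n}.
\]
\item For every integer $M\geq1$,
\[
    \pl_\lambda(n,m)\leq\frac{\dim V_n^{\lambda+\kappa+(M)}}{M^{n-1}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The vector $\alpha=m^n-\beta$ is nonnegative and balanced. For $y\in V_n^\mu[\alpha]\otimes S^\rho$ and $\tau\in\SG_n$, set
\[
    T_\tau(y)=\sum_{\sigma\in\SG_n}(\sigma g_\tau)\,(\sigma y)\in\big(V_n^\lambda[m^n]\otimes S^\rho\big)^{\SG_n}.
\]
The matrix $(\sigma g_\tau)$ is invertible over the field $\CC(X)$. Thus, if all $T_\tau(y)$ vanish, then $y=0$. By~\eqref{eq:gay}, this shows that $n!\,\pl_\lambda(\rho,m)\geq f^\rho\dim V_n^\mu[\alpha]$. Now apply~\eqref{eq:balanced} and $n!\binom{nm+n}{n}\leq(2nm)^n$.

(b) Let $u$ run over a basis of $V_n^\lambda[m^n]^{\SG_n}$, let $\tau$ run over $\SG_n$, and let $z$ run over the monomials of degree $M$ in $\Delta(1),\ldots,\Delta(n)$. We claim that the products $zg_\tau u\in V_n^{\lambda+\kappa+(M)}$ are linearly independent. Different monomials $z$ give different weights, so we may fix $z$ and cancel it. A relation then reads $\sum_\tau g_\tau u_\tau=0$ with invariant $u_\tau$. Applying every $\sigma$ gives $\sum_\tau(\sigma g_\tau)u_\tau=0$, so all $u_\tau$ vanish. Finally, the number of pairs $(\tau,z)$ is $n!\binom{M+n-1}{n-1}\geq M^{n-1}$.
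\end{proof}

\subsection{A criterion in positive characteristic}
\label{sec:criterion}
Let $x$ be an $n\times n$ matrix over a field. An integral element $g$ \defn{detects} $x$ if $g(x)\neq0$ and $g(x^\sigma)=0$ for every $\sigma\neq1$.

\begin{lemma}\label{lem:criterion}
Suppose that there is a matrix $x$ such that, for every balanced $\beta$ with $|\beta|=|\kappa|$, some integral element of $V_n^\kappa[\beta]$ detects $x$. Then $\kappa$ is $n$-separating.
\end{lemma}

\begin{proof}
Fix a balanced $\beta$. For each $\tau$, choose $g'_\tau$ of weight $\tau\beta$ that detects $x$, and put $g_\tau=\tau^{-1}g'_\tau\in V_n^\kappa[\beta]$. Then $(\sigma g_\tau)(x)=g'_\tau(x^{\sigma\tau^{-1}})$ is nonzero exactly when $\sigma=\tau$. So $\det(\sigma g_\tau)$ is a polynomial with integer coefficients that does not vanish at $x$.
\end{proof}

The advantage of characteristic $p$ is that an equation can be tested in degree $p-1$. For $P,Q,c\in\FF_p$ with $Q\neq0$,
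\begin{equation}\label{eq:fermat}
    Q^{p-1}-(P-cQ)^{p-1}\neq0\quad\Longleftrightarrow\quad P/Q=c.
\end{equation}
When $c$ occurs as a coefficient of an integral element, we lift it to an integer.

We will need configurations of points without symmetries. If a group acts on a set $\Omega$, a sequence of distinct points of $\Omega$ is \defn{rigid} if no element other than the identity maps its underlying set to itself.

\begin{lemma}\label{lem:rigid}
Let a finite group $\Gamma$ act on a finite set $\Omega$, and let $0<\theta\leq1$. Suppose that $v\leq\theta|\Omega|$ and that each nonidentity element fixes at most $\theta|\Omega|$ points. Then at most $2v^2|\Gamma|\,(2\sqrt\theta\,|\Omega|)^v$ sequences of $v$ distinct points are not rigid.
\end{lemma}

\begin{proof}
Fix $\gamma\neq1$. If $\gamma$ preserves the underlying set of a sequence, it induces a permutation $\pi\in\SG_v$, say with $c$ cycles of which $f$ are fixed points. Given $\pi$, the sequence is determined by one point from each cycle, so there are at most $\theta^f|\Omega|^c$ possibilities. The number of permutations with $c$ cycles is $e_{v-c}(1,2,\ldots,v-1)\leq2^v(\theta|\Omega|)^{v-c}$. Since $v-c\geq(v-f)/2$, each pair $(c,f)$ contributes at most $2^v\theta^{v/2}|\Omega|^v$ sequences. Sum over $c$, $f$ and $\gamma$.
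\end{proof}

We apply this to $\PGL_h(\FF_p)$ acting on $\Omega=\mathbb{P}^{h-1}(\FF_p)$. A proper subspace has at most $|\Omega|/p$ points. The fixed points of a nonidentity element lie in its eigenspaces. They are therefore no more numerous than a hyperplane together with one point, so there are at most $2|\Omega|/p$ of them.

\subsection{Short columns}
\label{sec:short}

\begin{prop}\label{prop:short}
Let $n$ be sufficiently large and let $3\leq h\leq n^{1/8}$. For some $K\leq4hn^{1.51}$, the rectangle with $K$ columns of length $h$ is $n$-separating.
\end{prop}

\begin{proof}
Choose a prime $p$ with $n^{0.51}\leq p\leq2n^{0.51}$, and let $\Omega=\mathbb{P}^{h-1}(\FF_p)$. Then $|\Omega|\geq p^2\geq n^{1.02}$. We read letters modulo $n$ and call a set of $h+1$ consecutive letters a \emph{window}.

Choose distinct points $x_1,\ldots,x_n\in\Omega$ one at a time, so that any $h$ points in a common window are linearly independent. Each new point has to avoid at most $n$ points and at most $h(h+1)$ proper subspaces. This leaves at least $|\Omega|/2$ choices, so we obtain at least $(|\Omega|/2)^n$ sequences. By Lemma~\ref{lem:rigid} with $\theta=n^{-0.02}$, at most $2n^2p^{h^2}(2n^{-0.01}|\Omega|)^n$ of them are not rigid. Hence we can choose a rigid one. Let $x$ be a matrix over $\FF_p$ whose first $h$ rows contain coordinates of these points.

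Fix a letter $i$, and put $B=(i+1,\ldots,i+h)$, $u=i+h+1$ and $v=i+h+2$. Let $B^r_j$ be obtained from $B$ by replacing its $r$-th entry by $j$. For $2\leq r\leq h$, the products
\[
    P_r=\Delta(B^r_v)\,\Delta(B^1_u),\qquad Q_r=\Delta(B^r_u)\,\Delta(B^1_v)
\]
have the same weight. Each of $B^r_u$ and $B^1_v$ lies in a window, so $Q_r(x)\neq0$. Let $c_r=P_r(x)/Q_r(x)$ and
\[
    g_i=\Delta(B)\prod_{r=2}^hQ_r\big(Q_r^{p-1}-(P_r-c_rQ_r)^{p-1}\big).
\]
The weight of $g_{i+1}$ is the cyclic shift of the weight of $g_i$. Thus $g=g_1\cdots g_n$ has constant weight, which is the only balanced weight of its size. Each of its terms is a product of $K=n(2p(h-1)+1)\leq4hn^{1.51}$ minors of length $h$, and $g(x)\neq0$.

Suppose that $g(y)\neq0$ for a matrix $y$ over $\FF_p$, and let $y_1,\ldots,y_n\in\Omega$ be given by its first $h$ rows. For every $i$, the minors $\Delta(B)$ and $\Delta(B^r_u)$ are nonzero at $y$. For $r=1$ this holds because $B^1_u$ is a rearrangement of the sequence $B$ attached to $i+1$. So every window is a projective frame. The coordinates of $y_v$ in the frame $y_{i+1},\ldots,y_{i+h+1}$ are the ratios $\Delta(B^r_v)/\Delta(B^r_u)$. By~\eqref{eq:fermat} they equal $(1:c_2:\cdots:c_h)$, as they do for $x$. By induction on $j$, the projective transformation that takes the first window of $x$ to that of $y$ takes every $x_j$ to $y_j$.

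If $y=x^\sigma$, then rigidity forces this transformation to be the identity, and so $\sigma=1$. Hence $g$ detects $x$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Long columns}
\label{sec:long}
A partition with long columns may have fewer columns than the previous construction uses, and they may all have different lengths. We therefore let each column carry out many tests at once. Throughout this section $0<\eps<1$, the integer $n$ is large, $d=\lceil\log^2n\rceil$, and $D$ is an integer with
\begin{equation}\label{eq:D}
    \log n\leq D\leq\frac{(1-\eps)n}{d+2}.
\end{equation}
Put $w=\lfloor n/D\rfloor$. A length $h$ is \defn{admissible} if $(d+2)D\leq h\leq(d+4)D$. Note that $w\geq(1+\eps)d$ and that admissible lengths are at most $(1-\eps/2)n$.

\begin{prop}\label{prop:long}
Every partition with exactly $K=w^2\lceil\log^4n\rceil$ columns, all of admissible length, is $n$-separating.
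\end{prop}

After choosing a matrix $x$, we build the element that detects it as a product of three factors.

\subsubsection{The matrix}
Split $[n]$ into \defn{classes} $B_1,\ldots,B_D$, each of size $w$ or $w+1$. Choose a prime $p$ with $2^{10}(w+1)\leq p\leq2^{11}(w+1)$.

\begin{lemma}\label{lem:xi}
There are elements $\xi_1,\ldots,\xi_n\in\FF_p$ with the following properties. For each class $B$, the sequence $(\xi_i)_{i\in B}$ consists of distinct points and is rigid for $\PGL_2(\FF_p)$. No element of $\PGL_2(\FF_p)$ maps the set of points of one class onto that of another.
\end{lemma}

\begin{proof}
We treat the classes in turn. For a class of size $v$ there are at least $(p/2)^v$ sequences of distinct elements. By Lemma~\ref{lem:rigid} with $\theta=2^{-10}$, at most $2v^2(p+1)^3((p+1)/16)^v$ of them are not rigid. At most $np^3v!\leq np^3(p/2^{10})^v$ have an underlying set equivalent to that of an earlier class. Since $v\geq\log^2n$ and $p=O(n)$, some sequence remains.
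\end{proof}

We give each class $B$ its own $d$ rows among the first $dD$ rows of $x$. In these rows, column $i$ has the entries $1,\xi_i,\ldots,\xi_i^{d-1}$ if $i\in B$, and zeros otherwise. The other rows of $x$ consist of independent indeterminates over $\FF_p$.

Call a set of letters \defn{full} if it contains at least $d$ letters of every class. For a set $S$ of admissible size, the first $dD$ rows of $x$ have full rank on the columns $S$ exactly when $S$ is full. Since the other rows are generic,
\begin{equation}\label{eq:full}
    \Delta(S)(x^\sigma)\neq0\quad\Longleftrightarrow\quad\sigma(S)\text{ is full}.
\end{equation}

\subsubsection{Recognizing the classes}

\begin{lemma}\label{lem:classes}
There is an integer $K_1=O(w^2\log n)$ such that, for any $K_1$ admissible lengths, some product $g_1$ of minors of these lengths has the following properties.
\begin{enumerate}[label=(\alph*)]
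\item $g_1(x)\neq0$, and $g_1(x^\sigma)=0$ unless $\sigma$ permutes the classes.
\item All entries of the weight of $g_1$ are $O(dw\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=dD+e$ be admissible, so that $2D\leq e\leq4D$. We form a random full set $S=Y\cup Z$ of size $h$. The set $Y$ consists of a uniform $d$-subset of each class, chosen independently, and $Z$ is a uniform $e$-subset of $[n]\setminus Y$. Let $\mathcal{A}$ be the family of sets $A\subseteq[n]$ of size $w$ or $w+1$ that are not classes and satisfy $\EE|Y\cap A|\leq d$. We claim that for some $c=c(\eps)>0$,
\begin{equation}\label{eq:kill}
    \Pr\big(|S\cap A|<d\big)\geq c/w\qquad\text{for all }A\in\mathcal{A}.
\end{equation}

Put $U=|Y\cap A|$. Because of its size, $A$ is not a union of classes. So some class, say of size $v$, contains letters $i\in A$ and $j\notin A$. The event that $i\in Y$ and $j\notin Y$ has probability
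\[
    \frac{d(v-d)}{v(v-1)}\geq\frac{\eps d}{2(w+1)}.
\]
Exchanging $i$ and $j$ pairs the outcomes in this event with equally likely outcomes outside it, and changes $U$ by one. In each pair at least one outcome has $U\neq d$. Thus $\Pr(U\neq d)\geq\eps d/(2(w+1))$. Since $\EE U\leq d$,
\[
    d\,\Pr(U<d)\geq\EE\max(d-U,0)\geq\tfrac12\,\EE|U-d|\geq\frac{\eps d}{4(w+1)}.
\]
Next, $n-dD-w\geq\eps n/2$ by~\eqref{eq:D}, and $e\leq4n/w$. So, given $Y$, the set $Z$ misses $A$ with probability at least $(1-8/(\eps w))^{w+1}\geq\exp(-32/\eps)$. This proves~\eqref{eq:kill}.

Take $K_1=\lceil4c^{-1}w^2\log n\rceil$ independent sets $S$, one for each prescribed length. As $|\mathcal{A}|\leq2n^{w+1}$, with probability $1-o(1)$ every $A\in\mathcal{A}$ meets at least one of them in fewer than $d$ letters. A given letter lies in $S$ with probability at most $d/w+4/(\eps w)\leq2d/w$. By the Chernoff bound, with probability $1-o(1)$ no letter lies in more than $4dK_1/w$ of the sets. Fix an outcome with both properties, and let $g_1$ be the product of the minors $\Delta(S)$. Then (b) holds, and $g_1(x)\neq0$ by~\eqref{eq:full}.

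Suppose that $\sigma$ does not permute the classes. The sets $A_t=\sigma^{-1}(B_t)$ partition $[n]$, so the expectations $\EE|Y\cap A_t|$ add up to $dD$. Those $A_t$ that are classes contribute exactly $d$ each. Hence one of the other sets $A_t$ belongs to $\mathcal{A}$. For some chosen $S$ we then have $|\sigma(S)\cap B_t|<d$, and $g_1(x^\sigma)=0$ by~\eqref{eq:full}.
\end{proof}

\subsubsection{Recognizing the letters in each class}

\begin{lemma}\label{lem:letters}
Let $K_2=2(p-1)(w+1)$. For any partition $\nu$ with $2K_2$ columns, all of admissible length, there is an integral weight vector $g_2\in V_n^\nu$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $g_2(x)\neq0$, and $g_2(x^\sigma)=0$ for every $\sigma\neq1$ that permutes the classes.
\item All entries of the weight of $g_2$ are $O(dw)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work within one class $B=\{i_1,\ldots,i_v\}$, reading indices modulo $v$. For each sequence $Y$ of $d$ distinct letters of $B$, introduce a symbol $[Y]$. At an injective map $\eta\colon B\to\FF_p$, this symbol takes the value of the Vandermonde determinant of $(\eta_i)_{i\in Y}$. For $1\leq t\leq w+1$, put $R=(i_{t+4},\ldots,i_{t+d+1})$ and
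\[
    P_t=[R,i_t,i_{t+2}]\,[R,i_{t+1},i_{t+3}],\qquad Q_t=[R,i_t,i_{t+3}]\,[R,i_{t+1},i_{t+2}].
\]
At any such $\eta$, we have $Q_t\neq0$, and $P_t/Q_t$ is the cross-ratio of the four points $\eta(i_t),\ldots,\eta(i_{t+3})$. Let $c_t$ be its value at $\eta=\xi|_B$, and let
\[
    G_B=\prod_{t=1}^{w+1}\big(Q_t^{p-1}-(P_t-c_tQ_t)^{p-1}\big).
\]
By~\eqref{eq:fermat}, $G_B(\eta)\neq0$ if and only if $\eta=\gamma\circ\xi|_B$ for some $\gamma\in\PGL_2(\FF_p)$. The polynomial $G_B$ is homogeneous of degree $K_2$ in the symbols. A given letter occurs the same number of times in each of its monomials, and this number is at most $2(p-1)(d+3)=O(dw)$. We write each monomial as an ordered product $[Y_{B,1}]\cdots[Y_{B,K_2}]$.

Now divide the classes into two families $\mathcal{C}$ and $\mathcal{C}'$, each with at least $D/3$ members. Let $h_1,\ldots,h_{K_2}$ be the lengths of half of the columns of $\nu$. Choose sets $Z_j$ of size $h_j-d|\mathcal{C}|$ that contain between $d$ and $d+12$ letters of each class in $\mathcal{C}'$ and no other letters. This is possible because $0\leq h_j-dD\leq12|\mathcal{C}'|$. By taking the letters of each class in cyclic order, we arrange that each letter lies in $O(dw)$ of the sets $Z_j$. Expand $\prod_{B\in\mathcal{C}}G_B$, and in each term make the replacement
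\[
    \prod_{B\in\mathcal{C}}\prod_{j=1}^{K_2}[Y_{B,j}]\quad\longmapsto\quad
    \prod_{j=1}^{K_2}\Delta\big((Y_{B,j})_{B\in\mathcal{C}},Z_j\big),
\]
where the sequences are concatenated in a fixed order. The result is an integral weight vector $g_{\mathcal{C}}$.

Suppose that $\sigma$ permutes the classes, and evaluate the $j$-th minor at $x^\sigma$. For $B\in\mathcal{C}$, the $d$ rows belonging to the class $\sigma(B)$ are supported on the columns $Y_{B,j}$. The Laplace expansion along all of these rows has a single term. Hence the minor equals $\zeta_j(\sigma)\prod_{B\in\mathcal{C}}[Y_{B,j}](\xi\circ\sigma)$, where $\zeta_j(\sigma)$ does not depend on the sequences $Y_{B,j}$. Moreover, $\zeta_j(1)\neq0$ by~\eqref{eq:full}. Summing over the terms gives
\[
    g_{\mathcal{C}}(x^\sigma)=\prod_{j=1}^{K_2}\zeta_j(\sigma)\prod_{B\in\mathcal{C}}G_B(\xi\circ\sigma|_B).
\]

Define $g_{\mathcal{C}'}$ in the same way from the other columns of $\nu$, with the two families exchanged, and let $g_2=g_{\mathcal{C}}\,g_{\mathcal{C}'}$. Then (b) holds and $g_2(x)\neq0$. If $\sigma$ permutes the classes and $g_2(x^\sigma)\neq0$, then for every class $B$ there is $\gamma\in\PGL_2(\FF_p)$ with $\xi_{\sigma(i)}=\gamma(\xi_i)$ for all $i\in B$. By Lemma~\ref{lem:xi}, we get $\sigma(B)=B$ and $\gamma=1$. Thus $\sigma=1$.
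\end{proof}

\subsubsection{Adjusting the weight}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Let $\kappa$ be the given partition. Use $K_1$ of its columns for $g_1$ and $2K_2$ others for $g_2$. By Lemmas~\ref{lem:classes} and~\ref{lem:letters}, the product $g_1g_2$ detects $x$, and the entries of its weight $\beta^0$ are $O(dw\log n)$. There remain $K_3\geq K/2$ columns, whose lengths we denote by $h_1,\ldots,h_{K_3}$.

Let $\beta$ be any balanced weight with $|\beta|=|\kappa|$, and put $\alpha=\beta-\beta^0$. By Lemma~\ref{lem:criterion} and~\eqref{eq:full}, it suffices to find full sets $S_j$ of size $h_j$ such that each letter $i$ lies in exactly $\alpha_i$ of them. Indeed, $g_1g_2\prod_j\Delta(S_j)$ then has weight $\beta$ and detects $x$.

The mean of the entries of $\alpha$ is
\[
    \bar\alpha=\frac1n\sum_jh_j\geq\frac{Kd}{2(w+1)}\geq\frac14\,dw\log^4n.
\]
Thus $\alpha_i/\bar\alpha=1+O(\log^{-3}n)$, and in particular $|\alpha_i/\bar\alpha-1|\leq1/(d+1)$. Consider the numbers $M_{ij}=\alpha_ih_j/(n\bar\alpha)$. They satisfy
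\[
    \sum_jM_{ij}=\alpha_i,\qquad\sum_iM_{ij}=h_j,\qquad0\leq M_{ij}\leq1,
\]
where the last inequality uses $h_j\leq(1-\eps/2)n$. For every class $B$, since $w\geq d+1$,
\[
    \sum_{i\in B}M_{ij}\geq\frac{d}{d+1}\cdot\frac{w(d+2)D}{n}\geq\frac{d}{d+1}\cdot\frac{w(d+2)}{w+1}\geq d.
\]
These conditions describe a flow with integer bounds in the network whose paths are
\[
    \text{source}\longrightarrow j\longrightarrow(j,B)\longrightarrow i\longrightarrow\text{sink}\qquad(i\in B).
\]
By the integrality theorem for flows~\cite[Chapter~11]{Schrijver}, they have a solution with entries in $\{0,1\}$. The columns of such a solution are the required sets $S_j$.
\end{proof}

\section{Plethysm coefficients and Foulkes' conjecture}
\label{sec:main}

We now apply Proposition~\ref{prop:bounds}. We write $\delta_n=2n^{-0.01}$.

\subsection{A uniform lower bound}
We first show that a separating partition can be removed from $\lambda$ at little cost in dimension.

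\begin{lemma}\label{lem:remove}
Let $0<\eps<1$ and let $n$ be large. If $\ell(\lambda)\leq(1-\eps)n$ and $\tail(\lambda)\geq n^{1.9}$, then $\lambda=\kappa+\mu$, where $\kappa$ is $n$-separating and
\[
    \dim V_n^\mu\geq(\dim V_n^\lambda)^{1-\delta_n}.
\]
\end{lemma}

\begin{proof}
Let $H=n^{1/8}$ and $r=\lceil n^{0.01}\rceil$. The columns of length at least $3$ contain at least $n^{1.9}$ cells.

Suppose first that the columns with lengths in $[3,H]$ contain at least $n^{1.9}/2$ cells. Then some length $h$ in this range occurs at least $n^{1.9}/(2H^2)=n^{1.65}/2$ times. The rectangle $\kappa$ of Proposition~\ref{prop:short} has at most $4n^{1.635}$ columns of length $h$, which is at most a fraction $1/r$ of those available. The first part of Lemma~\ref{lem:dim}(c) gives the result.

Otherwise, the columns longer than $H$ contain at least $n^{1.9}/2$ cells. Let $d=\lceil\log^2n\rceil$. The range $[H,n]$ can be covered by $O(d\log n)$ intervals $[(d+2)D,(d+4)D]$ with integers $D\geq H/(2d)$. Choose one in which the columns of $\lambda$ contain the most cells. It contains the length of some column, so $D$ satisfies~\eqref{eq:D}. With $w=\lfloor n/D\rfloor\leq2dn^{7/8}$, the number of columns of admissible length is at least a constant times
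\[
    \frac{n^{1.9}}{d^2D\log n}\geq\frac{n^{0.9}\,w}{d^2\log n}.
\]
This exceeds $rK$ for $K=w^2\lceil\log^4n\rceil$. List these columns in order of length, and let $\kappa$ consist of those in positions $r,2r,\ldots,Kr$. It is $n$-separating by Proposition~\ref{prop:long}. The difference $\lambda_i-\lambda_j$ counts the columns with lengths in $[i,j-1]$, so $\kappa_i-\kappa_j\leq(\lambda_i-\lambda_j)/r+1$. Lemma~\ref{lem:dim}(c) gives
\[
    \dim V_n^\mu\geq(\dim V_n^\lambda)^{1-1/r}/n!.
\]

It remains to absorb the factorial. Let $\nu$ consist of the columns of $\lambda$ longer than $H$. Its rows have length at most $M=|\nu|/H$, and $M\geq2n$. By concavity,
\[
    \ent_n(\lambda)\geq\ent_n(\nu)\geq\frac{|\nu|}{M}\log(1+M/n)\geq H.
\]
Lemma~\ref{lem:dim}(a) with $a=\ell(\lambda)$ now gives $\log\dim V_n^\lambda\geq\eps n^{9/8}$. Hence $n!\leq(\dim V_n^\lambda)^{1/r}$.
\end{proof}

\begin{theorem}\label{thm:lower}
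For every $0<\eps<1$ there is $n_0$ with the following property. Let $n\geq n_0$ and $m\geq1$, and let $\lambda\vdash nm$ satisfy $\ell(\lambda)\leq(1-\eps)n$ and $\tail(\lambda)\geq n^{1.9}$. Then for every $\rho\vdash n$,
\[
    \pl_\lambda(\rho,m)\geq\frac{f^\rho\,(\dim V_n^\lambda)^{1-\delta_n}}{(2nm)^n}>0.
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:remove} with Proposition~\ref{prop:bounds}(a).
\end{proof}

\begin{remark}
Neither hypothesis can simply be dropped. The weight space $V_n^\lambda[m^n]$ is one-dimensional both for $\lambda=(m^n)$ and for $\lambda=(nm)$, so these partitions occur in $s_\rho[h_m]$ for only one $\rho$.
\end{remark}

\subsection{Foulkes' inequality}

\begin{theorem}\label{thm:foulkes}
For every $\eps>0$ there is $b_0$ with the following property. If $b\geq b_0$ and $b\geq(1+\eps)a$, then every $\lambda\vdash ab$ with $\tail(\lambda)\geq b^{1.9}$ satisfies
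\[
    \pl_\lambda(b,a)\geq b^{(b-a)/2}\,\pl_\lambda(a,b).
\]
\end{theorem}

\begin{proof}
We may assume that $\pl_\lambda(a,b)>0$, so that $\ell(\lambda)\leq a$. Put
\[
    N=ab,\qquad k=b-a,\qquad\eps'=\frac{\eps}{1+\eps},\qquad E=\ent_b(\lambda),\qquad L=\log\dim V_a^\lambda.
\]
Then $k\geq\eps'b$ and $\ell(\lambda)\leq(1-\eps')b$. Also $N\geq b^{1.9}$, so $a\geq b^{0.9}$ is large. Theorem~\ref{thm:lower} with $n=b$ and $m=a$, together with parts (a) and (b) of Lemma~\ref{lem:dim}, gives
\begin{equation}\label{eq:target}
    \log\pl_\lambda(b,a)\geq L+kE-(3\delta_b\,b\log b)E-b\log(2N).
\end{equation}
Let $R=\lceil10/\eps'\rceil$. We distinguish two cases according to the size of $E$.

Suppose that $E\geq R\log b$. For large $b$ we have $3\delta_b\,b\log b\leq k/2$ and $b\log(2N)\leq3b\log b\leq3kE/10$. So the right side of~\eqref{eq:target} is at least $L+kE/5\geq L+2k\log b$. Since $\log\pl_\lambda(a,b)\leq L$ by~\eqref{eq:gay}, the result follows.

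Suppose now that $E<R\log b$. Then~\eqref{eq:target} becomes
\begin{equation}\label{eq:target2}
    \log\pl_\lambda(b,a)\geq L+kE-b\log N-O(b).
\end{equation}
A row of length at least $b^{3/2}$ contributes at least $\frac12\log b$ to $E$, so there are fewer than $2R$ such rows. By concavity, a shorter row of length $y$ contributes at least $\frac12\,yb^{-3/2}\log b$. The shorter rows therefore contain at most $2Rb^{3/2}$ cells in all. It follows that, for large $b$,
\begin{equation}\label{eq:rows}
    \lambda_1\geq\frac{N}{4R},\qquad\lambda_2\geq\lambda_3\geq\frac{b^{1.9}}{4R}\geq b^{1.8},\qquad\lambda_j<b^{3/2}\quad\text{for }j>2R.
\end{equation}

By Proposition~\ref{prop:short}, there is an $a$-separating rectangle $\kappa$ with three rows of length $K\leq12a^{1.51}$. Let $\lambda^+=\lambda+\kappa+(N)$, and compare the Weyl formulas~\eqref{eq:weyl} for $V_a^{\lambda^+}$ and $V_a^\lambda$. Only the factors with $i\leq3$ change. Those with $j\leq2R$ are bounded in number, and each grows by a factor of at most $1+N+K\leq b^3$. For $j>2R$, we have $\lambda_i-\lambda_j\geq\lambda_i/2$ by~\eqref{eq:rows}. So the factor grows by at most $1+2(N+K)/\lambda_1\leq1+16R$ if $i=1$, and by at most $1+2K/b^{1.8}\leq2$ if $i\in\{2,3\}$. Thus $\log\dim V_a^{\lambda^+}\leq L+O(b)$. Proposition~\ref{prop:bounds}(b) with $n=a$ and $M=N$ now gives
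\begin{equation}\label{eq:source}
    \log\pl_\lambda(a,b)\leq L-a\log N+O(b).
\end{equation}

Subtracting~\eqref{eq:source} from~\eqref{eq:target2}, we obtain
\[
    \log\frac{\pl_\lambda(b,a)}{\pl_\lambda(a,b)}\geq k(E-\log N)-O(b).
\]
The first three rows alone show, by~\eqref{eq:rows}, that $E\geq\log(a/(4R))+1.6\log b$. Hence $E-\log N\geq0.6\log b-\log(4R)$. Since $k\geq\eps'b$, the last display is at least $\frac12k\log b$ for large $b$.
\end{proof}

We end with the case that was at the origin of the subject. Let $I_q(n,m)$ be the dimension of the space of $\operatorname{SL}_q$-invariants of degree $n$ of forms of degree $m$ in $q$ variables. Hermite's law is the identity $I_2(a,b)=I_2(b,a)$.

\begin{cor}\label{cor:invariants}
Let $\eps>0$, let $a$ be large, and let $(1+\eps)a\leq b\leq a^{1.1}$. Then
\[
    I_q(a,b)\leq I_q(b,a)\qquad\text{for every }q\geq1.
\]
If $3\leq q\leq a$ and $q$ divides $ab$, then the inequality is strict.
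\end{cor}

\begin{proof}
Both sides vanish unless $q$ divides $ab$. In that case they equal $\pl_\lambda(a,b)$ and $\pl_\lambda(b,a)$, where $\lambda$ is the rectangle with $q$ rows and $ab$ cells. For $q\leq2$ they are equal, by Hermite reciprocity. For $q\geq3$, we have $\tail(\lambda)\geq ab/3\geq b^{1.9}$, so Theorem~\ref{thm:foulkes} applies. If also $q\leq a$, then $\pl_\lambda(b,a)>0$ by Theorem~\ref{thm:lower}, and the inequality is strict.
\end{proof}

\end{document}
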